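\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sH}{\mathscr{H}}

\begin{document}
\title{Product and representation formulas for coisotropic Ekeland--Hofer capacities of non-convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jin and Lu showed that the coisotropic Ekeland--Hofer capacity of a product of convex domains is the least of the capacities of the factors. We prove this formula for star-shaped sets, for boundaries of star-shaped domains, and for domains of restricted contact type with a Liouville field tangent to the coisotropic subspace. One inequality, and invariance under stabilization, hold for all sets. The tangency cannot be dropped: the product of a symplectically embedded ball and a disc, both of capacity at least one, can have arbitrarily small capacity. The obstruction is the square of the Hopf map. In contrast, we show that the capacity of a domain of restricted contact type is the action of a leafwise chord without any tangency assumption.
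\end{abstract}

\section{Introduction}

\subsection{The coisotropic Ekeland--Hofer capacity}

Let $J(q,p)=(p,-q)$ on $(\R^{2n},\omega_0)$ and $0\le k\le n$. The coisotropic subspace
$$\R^{n,k}=\{p_{k+1}=\cdots=p_n=0\}$$
is the orthogonal sum of $V_0$, with coordinates $q_{k+1},\dots,q_n$, and $V_1$, with coordinates $q_1,\dots,q_k$, $p_1,\dots,p_k$. We write $z\sim z'$ if $z,z'\in\R^{n,k}$ and $z-z'\in V_0$. A \textbf{leafwise chord} on the boundary of a domain $\{\varrho<0\}$ is a nonconstant solution $x:[0,T]\to\{\varrho=0\}$ of $\dot x=J\nabla\varrho(x)$ with $x(0)\sim x(T)$. Its action is
$$A(x)=\frac12\int_0^T\langle -J\dot x,x\rangle\,dt.$$

Capacities relative to a coisotropic submanifold were introduced by Lisi and Rieser \cite{LR}. Jin and Lu \cite{JL} adapted the minimax of Ekeland and Hofer \cite{EH89}, in Sikorav's form \cite{Si}, to this setting. They obtained a monotone, conformal invariant $c^{n,k}(B)=c^{n,k}(\overline B)$ of subsets $B\subset\R^{2n}$; Section~\ref{s:prep} recalls the definition. For $k=n$ it is the capacity of \cite{EH89}. \textsf{Throughout, the closure of a set is assumed to meet the relevant coisotropic subspace.}

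After permuting the planes $(q_j,p_j)$, a product $\R^{n_1,k_1}\times\cdots\times\R^{n_m,k_m}$ becomes $\R^{n,k}$ with $n=\sum n_i$ and $k=\sum k_i$. The \textbf{product formula} is the equality
\begin{equation}\label{e:prod}
c^{n,k}(B_1\times\cdots\times B_m)=\min_i c^{n_i,k_i}(B_i).
\end{equation}
It is proved in \cite[Theorem 1.5]{JL} for convex domains containing the origin and, when these are bounded, for their boundaries. The case $k=n$ is due to Sikorav \cite[\S6.6]{Si}. Jin and Lu also check it for a spherical shell times a ball, and they raise the possibility of other non-convex cases.

The other main results of \cite{JL} are \textbf{representation formulas}. The capacity of a bounded convex domain equals that of its boundary and is the least action of a generalized leafwise chord \cite[Theorem 1.4]{JL}. The capacity of a bounded domain of restricted contact type is the action of some leafwise chord, provided that the domain contains the origin, its boundary is $C^{2n+2}$, and the Liouville flow preserves $\R^{n,k}$ \cite[Theorem 1.7]{JL}.

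Products have been studied further in the periodic case. A formula for the equivariant capacities of \cite{EH90} was proposed by Floer and by Chekanov; see \cite{CHLS,LZ}, and \cite{HO} for $p$-products. Recently Li and Zhang \cite{LZ} considered cohomological capacities defined by microlocal sheaves. They proved stabilization invariance, proved the product formula for the first capacity of domains with nondegenerate boundary of restricted contact type, and disproved it for higher capacities. Deutsch \cite{De} proved a stabilization theorem for Gutt--Hutchings capacities of convex bodies over any commutative ring. These results concern other invariants than $c^{n,k}$, which is defined by deformations and not by homology. This difference is at the root of Theorem~\ref{t:counter}.

\subsection{Main results}

We begin with what is true without any hypothesis.

\begin{theorem}\label{t:all}
For arbitrary sets $B_i\subset\R^{2n_i}$,
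\begin{eqnarray}
c^{n,k}(B_1\times\cdots\times B_m)&\le&\min_i c^{n_i,k_i}(B_i),\label{e:upper}\\
c^{n_1+n_2,k_1+k_2}(B_1\times\R^{2n_2})&=&c^{n_1,k_1}(B_1).\label{e:stab}
\end{eqnarray}
\end{theorem}

Call a compact set $B\subset\R^{2n}$ of \textbf{tangent Liouville type} if some $C^1$ Liouville vector field on $\R^{2n}$ is tangent to $\R^{n,k}$ and its backward flow maps $B$ into itself. No regularity of $B$ is required. The closures of the domains in \cite[Theorem 1.7]{JL} are examples. For $k=n$ the tangency condition is empty.

\begin{theorem}\label{t:prod}
The product formula \eqref{e:prod} holds if each $B_i$ is of one of the following kinds:
\begin{description}
\item[(a)] a set which is star-shaped with respect to a point of $\R^{n_i,k_i}$;
\item[(b)] a compact set of tangent Liouville type;
\item[(c)] the boundary of a bounded open set $D_i$ as in {\rm(a)}.
\end{description}
In case {\rm(c)} we also have $c^{n_i,k_i}(\partial D_i)=c^{n_i,k_i}(D_i)$.
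\end{theorem}

One would like to have \eqref{e:prod} for all sets. This is false, even up to a constant factor.

\begin{theorem}\label{t:counter}
For every $\epsilon>0$ there are a set $K\subset\R^{50}$, which is the image of a closed round ball under a symplectomorphism of $\R^{50}$, and a round disc $D\subset\R^2$ centered at the origin, such that
$$c^{25,0}(K)\ge1,\qquad c^{1,0}(D)\ge1,\qquad c^{26,0}(K\times D)<\epsilon .$$
\end{theorem}

The set $K$ has smooth boundary of restricted contact type, so it meets every requirement of (b) except tangency. Replacing $D$ by its product with a large ball and using Theorems~\ref{t:all} and~\ref{t:prod}, we see that \eqref{e:prod} fails whenever $n-k\ge26$. We have not tried to lower this number. We do not know whether \eqref{e:prod} holds for arbitrary sets in the remaining cases, which include $k=n$.

For the representation formula, on the other hand, tangency is not needed.

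\begin{theorem}\label{t:rep}
\begin{description}
\item[(i)] Let $B$ be compact with $c^{n,k}(B)>0$, and let $H\ge0$ be a $C^2$ function with $H^{-1}(0)=B$. Then there are nonconstant solutions $x_j:[0,T_j]\to\R^{2n}$ of $\dot x=J\nabla H(x)$ with $x_j(0)\sim x_j(T_j)$, such that $\sup_t{\rm dist}(x_j(t),B)\to0$ and $A(x_j)\to c^{n,k}(B)$.
\item[(ii)] Let $U$ be a bounded domain meeting $\R^{n,k}$ whose boundary is $C^2$ and transverse to a $C^1$ Liouville vector field on $\R^{2n}$. Then $c^{n,k}(U)$ is the action of a leafwise chord on $\partial U$.
\end{description}
\end{theorem}

For $k=n$, part (ii) is classical \cite{EH89,Si}; see \cite{Ma} for Lipschitz boundaries.

Several ideas below come from earlier work. Filling the minimax sphere by a disc on which the action is bounded below is Sikorav's method \cite[\S6.6]{Si}, also used in \cite{JL}. The use of a displacing Hamiltonian goes back to Hofer \cite{Ho}, continuation along a nowhere dense spectrum to \cite{EH89}, and the monotonicity trick to Struwe \cite{St}. The function $f(y)-f(x)$ of Section~\ref{s:counter} is the difference function of the theory of generating families, whose stable homotopy type is studied in \cite{TT}.

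\medskip
\noindent{\bf Plan of the paper}. Section~\ref{s:prep} reduces the minimax to finite dimensions. Theorems~\ref{t:all} and~\ref{t:prod} are proved in Section~\ref{s:prod}, Theorem~\ref{t:counter} in Section~\ref{s:counter}, and Theorem~\ref{t:rep} in Section~\ref{s:rep}.

\section{Variational preparations}\label{s:prep}

We write $c$ for $c^{n,k}$ when the indices are clear. As in \cite{LR,JL}, let $E$ be the Hilbert space of series
$$x(t)=\sum_{m\in\Z}\big(e^{m\pi tJ}a_m+e^{2m\pi tJ}b_m\big),\qquad a_m\in V_0,\quad b_m\in V_1,\quad t\in[0,1],$$
with finite norm $\|x\|^2=|a_0|^2+|b_0|^2+\pi\sum|m|(|a_m|^2+2|b_m|^2)$. The modes are orthogonal both in $E$ and in $L^2=L^2([0,1],\R^{2n})$, and they span a dense subspace of $L^2$. The sign of $m$ splits $E$ as $E^-\oplus E^0\oplus E^+$, with $E^0=\R^{n,k}$. Let $x^+=P^+x$, $x^0$, $x^-$ be the components of $x$, and let $S^+$ be the unit sphere of $E^+$.

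Let $P_M$ be the orthogonal projection onto the span $E_M$ of the modes $|m|\le M$, and put $E_M^+=E_M\cap E^+$. Then
\begin{equation}\label{e:high}
\|x\|_{L^2}\le M^{-1/2}\|x\|\qquad\forall x\perp E_M .
\end{equation}
In particular the inclusion $\jmath:E\to L^2$ is compact. Put
$$\fa(x)=\frac12\big(\|x^+\|^2-\|x^-\|^2\big),\qquad \Phi_H(x)=\fa(x)-\int_0^1H(x(t))\,dt .$$
Each $x\in E_M$ satisfies $x(0)\sim x(1)$ and $\fa(x)=A(x)$.

An admissible deformation \cite[Definition 3.1]{JL} is the end $\gamma_1$ of a homotopy
$$\gamma_u(x)=ax^++a'x^0+a''x^-+\mathcal K,\qquad \gamma_0={\rm id},$$
with two properties. First, $\gamma_u(x)^+\ne0$ whenever $x^+\neq0$. Second, $(a,a',a'',\mathcal K):E\times[0,1]\to(0,\infty)^3\times E$ is continuous and sends bounded sets into compact sets. One defines $c(H)=\sup_\gamma\inf_{\gamma_1(S^+)}\Phi_H$.

Let $\sH$ be the class of functions $H\ge0$ such that $|H(z)-H(z')|\le C(1+|z|+|z'|)|z-z'|$ for some $C$. For these, $x\mapsto\int H(x)$ is Lipschitz on bounded subsets of $L^2$. For a bounded set $B$, let $\sH(B)$ consist of those $H\in\sH$ which vanish near $\overline B$. Then
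$$c(B)=\inf\{c(H)\mid H\in\sH(B)\}.$$
The Hamiltonians in \cite{JL} are required to be quadratic at infinity. The infimum is the same, because every member of either class is dominated by a member of the other. The capacity of an unbounded set is the supremum over its bounded subsets. Translations by $\R^{n,k}$ preserve $\fa$ and $c$.

Call $\sigma:S^+\to E$ \textbf{admissible} if it is the end of a homotopy $\sigma_u(\xi)=a(\xi,u)\xi+\mathcal K(\xi,u)$ starting at the inclusion, where $P^+\sigma_u$ never vanishes and $(a,\mathcal K)$ is continuous with values in a compact subset of $(0,\infty)\times E$. Admissible deformations restrict to such maps. Conversely, we may assume $(a,\mathcal K)=(1,0)$ at $u=0$. Take a continuous $\zeta:[0,\infty)\to[0,1]$ which vanishes near $0$ and has $\zeta(1)=1$. Then
$$\gamma_u(x)=\|x^+\|\,\sigma_{u\zeta(\|x^+\|)}\big(x^+/\|x^+\|\big)+x^0+x^-$$
is an admissible deformation extending $\sigma$. Hence
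\begin{equation}\label{e:minimax}
c(H)=\sup_{\sigma\ \rm admissible}\ \inf_{S^+}\Phi_H\circ\sigma .
\end{equation}

\begin{definition}
{\rm Let $W\subset E^+$ have dimension $d<\infty$. A continuous map $s$ from a $(d-1)$-sphere to $E^-\oplus E^0\oplus W$ is \textbf{linking over} $W$ if $\fa\circ s>0$ and $P^+s$ has degree $\pm1$ as a map into $W\setminus\{0\}$. A \textbf{linking map into} $E_M$ is one with values in $E_M$ and $W=E_M^+$.}
\end{definition}

\begin{lemma}\label{l:fin}
Let $H\in\sH$ and $\tau>0$.
\begin{description}
\item[(i)] If $c(H)>\tau$, then for all large $M$ there is a linking map $s$ into $E_M$ with $\Phi_H\circ s>\tau$. These maps are bounded in $E$ uniformly in $M$.
\item[(ii)] Suppose that for some $\rho$ and arbitrarily large $M$ there is a linking map $s$ over a subspace $W\supset E_M^+$ with $\|s\|_{L^2}\le\rho$ and $\Phi_H\circ s\ge\tau$. Then $c(H)\ge\tau$.
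\end{description}
\end{lemma}

\begin{proof}
{\bf(i)} Take an admissible $\sigma$ with $\inf\Phi_H\circ\sigma>\tau$. The maps $P^+\sigma_u$ are bounded away from zero. Otherwise $a\xi+P^+\mathcal K\to0$ along a sequence for which $u$, $a$ and $\mathcal K$ converge; then $\xi$ also converges, to a zero of some $P^+\sigma_u$. On $S^+\cap E_M$ the difference $\sigma_u-P_M\sigma_u=(1-P_M)\mathcal K$ tends to zero uniformly as $M\to\infty$. So for large $M$ the restriction of $P_M\sigma$ to $S^+\cap E_M$ has degree one and has the required properties.

{\bf(ii)} Identify the domain of $s$ with the unit sphere of $W$ so that the degree is $+1$. Write $\xi\in S^+$ as $\xi'+\xi''$ with $\xi'\in W$ and $\xi''\perp W$. For a constant $a>0$ put
$$\hat s(\xi')=\min\{1,2\|\xi'\|\}\,s(\xi'/\|\xi'\|),\qquad \sigma(\xi)=\hat s(\xi')+a\xi''.$$
By Hopf's degree theorem, $s$ is homotopic to the inclusion through maps into $E^-\oplus E^0\oplus(W\setminus\{0\})$. This homotopy, followed by a linear one, shows that $\sigma$ is admissible. By \eqref{e:high},
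$$\Phi_H(\sigma(\xi))=\Phi_H(\hat s(\xi'))+\frac{a^2}2\|\xi''\|^2+o(1)\qquad(M\to\infty).$$
This is at least $\tau-o(1)$ if $\|\xi'\|\ge1/2$. Otherwise it is at least $3a^2/8-C(H,\rho)-o(1)$, since $\fa(\hat s)\ge0$. Fix $a$ large and let $M\to\infty$.
\end{proof}

We shall also use Hamiltonians $H(t,z)$ which are piecewise constant in $t$. If $\nabla H$ is globally Lipschitz in $z$, then
$$\nabla\Phi_H(x)=x^+-x^--\jmath^*\nabla H(x).$$
The critical points are the solutions of $\dot x=J\nabla H(t,x)$ with $x(0)\sim x(1)$. This is \cite[Lemma 2.5]{JL}, and the comparison of Fourier coefficients which proves it is unaffected by the dependence on $t$. At a critical point,
\begin{equation}\label{e:value}
\Phi_H(x)=\int_0^1\Big(\frac12\langle x,\nabla H(t,x)\rangle-H(t,x)\Big)dt .
\end{equation}
If $H$ is smooth and autonomous with globally Lipschitz gradient, \textsf{the set of critical values of $\Phi_H$ has empty interior} (\cite[Lemma 3.10]{JL}; \cite[\S3.5]{Si} for $k=n$).

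\begin{lemma}\label{l:flow}
Let $H(t,z)$ be smooth in $z$ and equal to $a|z|^2+{\rm const}$ for large $|z|$, where $a\notin\frac\pi2\Z$. Then $\Phi_H$ satisfies the Palais--Smale condition. Let $I$ be a compact set of regular values. There is $\kappa>0$ with the following property. Consider the positive gradient flow of $\Phi_H|_{E_M}$ for a bounded time, with initial points bounded in $L^2$ uniformly in $M$. For large $M$ it increases $\Phi_H$ at rate at least $\kappa$ while $\Phi_H\in I$. It also preserves uniform boundedness in $L^2$, and in $E$.
\end{lemma}

\begin{proof}
We have $\nabla\Phi_H(x)=\mathcal Lx-\jmath^*R(x)$, where $\mathcal Lx=x^+-x^--2a\jmath^*x$ and $R$ is continuous and bounded in $L^2$. The operator $\mathcal L$ is diagonal, and it is invertible because $a\notin\frac\pi2\Z$. Since $\jmath^*$ is compact, the Palais--Smale condition follows. Thus $\|\nabla\Phi_H\|$ is bounded away from zero on $\Phi_H^{-1}(I)$. The vector field $P_M\nabla\Phi_H$ has linear growth in both norms, uniformly in $M$. On $E_M$ it differs from $\nabla\Phi_H$ by $(1-P_M)\jmath^*\nabla H(x)$, whose norm is $O(M^{-1/2})$ on $L^2$-bounded sets.
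\end{proof}

\section{Proof of Theorems~\ref{t:all} and~\ref{t:prod}}\label{s:prod}

The space $E$ of a product is the orthogonal sum of the spaces $E_i$ of the factors, and $\fa$ is additive.

\subsection{The upper bound}

It suffices to prove \eqref{e:upper} for two bounded factors. Let $H_1\in\sH(B_1)$ and put $H(z_1,z_2)=H_1(z_1)$, so that $H\in\sH(B_1\times B_2)$. We show that $c(H)\le c(H_1)$.

Suppose $c(H)>\tau>0$, and let $s=(s_1,s_2)$ be given by Lemma~\ref{l:fin}(i). Choose a linear isometry $\iota$ of $E^+_{2,M}$ into the orthogonal complement of $E^+_{1,M}$ in $E_1^+$. Then $s'=s_1+\iota P^+s_2$ satisfies $\fa\circ s'\ge\fa\circ s$, and it is linking over $E^+_{1,M}\oplus\iota E^+_{2,M}$. By \eqref{e:high}, $\|s'-s_1\|_{L^2}\to0$ uniformly, so $\Phi_{H_1}\circ s'\ge\tau-o(1)$. Lemma~\ref{l:fin}(ii) gives $c(H_1)\ge\tau$. This proves \eqref{e:upper}.

\subsection{Fillings}

\begin{definition}
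{\rm Let $H\in\sH$, $b\in\R$ and $\tau>0$. A \textbf{$(b,\tau)$-filling} for $H$ consists of continuous maps $s$, one for each large $M$, from a closed ball of dimension $\dim E_M^+$ to $E_M$. They must be uniformly bounded in $L^2$ and linking on the boundary, with $\Phi_H\circ s\ge-b$ everywhere and $\Phi_H\circ s\ge\tau$ on the boundary.}
\end{definition}

\begin{lemma}\label{l:sum}
If $H_i$ has a $(b_i,\tau_i)$-filling for each $i$, and $\tau=\min_i\big(\tau_i-\sum_{j\ne i}b_j\big)$ is positive, then $c\big(H_1(z_1)+\cdots+H_m(z_m)\big)\ge\tau$.
\end{lemma}

\begin{proof}
On the boundary of the product of the balls, the map $(s_1,\dots,s_m)$ has action functional at least $\tau$. It is linking because degrees multiply. Apply Lemma~\ref{l:fin}(ii).
\end{proof}

The point of the next lemma is that $b_B$ does not depend on $H$.

\begin{lemma}\label{l:depth}
For every bounded set $B$ there is $b_B>0$ such that each $H\in\sH(B)$ has a $(b_B,\tau)$-filling, uniformly bounded in $E$, for every $0<\tau<c(B)$.
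\end{lemma}

\begin{proof}
We may assume that $0\in\overline B\subset B^{2n}(r)$, the open ball of radius $r$. Choose a smooth function $G$, supported in a ball $B^{2n}(R)$ with $R>r$, whose time-one map translates $B^{2n}(r)$ by $3r$ in the direction of $p_n$. Put $b_B=2\max|G|+2$.

Given $H\in\sH(B)$, choose $C$ with $H\le C|z|^2$. Let $h\ge0$ be a smooth radial function which vanishes on $B^{2n}(R)$ and equals $a|z|^2+{\rm const}$ at infinity, with $C<a\notin\frac\pi2\Z$. Let $\chi$ be a cutoff function which equals $1$ near $\overline B$ and is supported in $B^{2n}(r)\cap\{H=0\}$. For large $\Lambda$, the function $H'=\Lambda(1-\chi)+h$ belongs to $\sH(B)$ and dominates $H$. Define
$$\widetilde H(t,z)=\begin{cases}H'(z),&t\le1-1/\Lambda,\\ \Lambda+\Lambda G(z)+h(z),&t>1-1/\Lambda.\end{cases}$$
Then $|\Phi_{\widetilde H}-\Phi_{H'}|\le b_B/2$.

We claim that $\Phi_{\widetilde H}$ has no critical value in $[-b_B,\infty)$ if $\Lambda$ is large. A trajectory starting in $B^{2n}(r)$ remains there until time $1-1/\Lambda$ and is then translated. Its $p_n$-coordinate changes, so it is not a critical point. A trajectory starting elsewhere in $B^{2n}(R)$ rests until that time and then runs through a time-one orbit of $G$. All other trajectories are orbits of $h$. In the last two cases, \eqref{e:value} bounds the critical value by $C'-\Lambda$, with $C'$ independent of $\Lambda$. The claim follows.

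Since $c(H')>\tau$, Lemma~\ref{l:fin}(i) gives linking maps $s$ with $\Phi_{H'}\circ s>\tau$. By Lemma~\ref{l:flow}, the gradient flow of $\Phi_{\widetilde H}|_{E_M}$ carries $s$ into $\{\Phi_{\widetilde H}\ge T\}$ in a time independent of $M$, for any given $T$. Along the way,
$$\Phi_H\ge\Phi_{H'}\ge\Phi_{\widetilde H}-b_B/2\ge-b_B.$$
If $T$ is large, each endpoint $x$ satisfies $\fa(x)\ge T-b_B/2+\int h(x)\ge C\|x\|_{L^2}^2$. Hence $\Phi_H(\beta x)\ge0$ for $0\le\beta\le1$. The flow lines, followed by these segments, form the filling.
\end{proof}

\begin{lemma}\label{l:liou}
If $B$ is of tangent Liouville type, then each $H\in\sH(B)$ has an $(\epsilon,\tau)$-filling for all $\epsilon>0$ and $0<\tau<c(B)$.
\end{lemma}

\begin{proof}
Write the Liouville field as $X=\frac12z+J\nabla G$, with $G$ of class $C^2$. For every $C^1$ path $x:[0,T]\to\R^{2n}$,
\begin{equation}\label{e:liou}
\int_0^T\langle-J\dot x,X(x)\rangle\,dt=A(x)+G(x(0))-G(x(T)).
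\end{equation}
Tangency to $\R^{n,k}$ means that $G(z)=G(z')$ whenever $z\sim z'$. Let $\pi_1$ be the orthogonal projection onto $V_1$, and let $\chi$ be a cutoff function equal to $1$ on a large ball. Replacing $G$ by $(\chi G)\circ\pi_1+\chi\cdot(G-G\circ\pi_1)$ preserves tangency and does not change $X$ near $B$. So we may assume that $X$ is globally Lipschitz. Let $\phi^u$ be its flow.

Choose $T$ with $e^{-T}b_B<\epsilon$. Since $\phi^{-u}(B)\subset B$, the function
$$H'=\max_{0\le u\le T}e^uH\circ\phi^{-u}$$
belongs to $\sH(B)$. Let $s$ be a $(b_B,\tau)$-filling for $H'$ as in Lemma~\ref{l:depth}.

Let $\Theta_u$ be the flow on $E_M$ of the vector field $x\mapsto-P_M(X\circ x)$. For $x\in E_M$ we have $-J\dot x\in E_M$, and $d\fa(x)v=\int\langle-J\dot x,v\rangle$ for $v\in E_M$. So \eqref{e:liou} gives exactly
$$\fa(\Theta_ux)=e^{-u}\fa(x).$$

The values $x$ of the maps $s$ lie in a compact subset of $L^2$ independent of $M$. So do the paths $X\circ\phi^{-u}\circ x$ for $0\le u\le T$. Hence $1-P_M$ tends to zero uniformly on the latter, and Gronwall's inequality yields $\|\Theta_ux-\phi^{-u}\circ x\|_{L^2}\to0$ uniformly. Therefore
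$$\Phi_H(\Theta_ux)\ge e^{-u}\Phi_{H'}(x)-o(1),\qquad 0\le u\le T .$$
Glue the disc $\Theta_T\circ s$ to the collar formed by the maps $\Theta_u\circ s|_\partial$, $0\le u\le T$. The result has boundary $s|_\partial$ and is an $(\epsilon,\tau)$-filling for $H$.
\end{proof}

\begin{lemma}\label{l:bdry}
Let $D$ be bounded, open and star-shaped with respect to a point of $\R^{n,k}$. Then each $H\in\sH(\partial D)$ has an $(\epsilon,\tau)$-filling for all $\epsilon>0$ and $0<\tau<c(D)$.
\end{lemma}

\begin{proof}
We may assume that the center is $0$.

{\bf Step 1}. {\it A family of Hamiltonians.} Suppose that a compact star-shaped set lies in a bounded open star-shaped set. Their radial functions are upper and lower semicontinuous, respectively, so a smooth function fits strictly between them. This gives a smooth $\chi\ge0$ with $\langle z,\nabla\chi\rangle\ge0$ which vanishes near the first set and equals $1$ outside a compact subset of the second.

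Apply this to the star-shaped hull of $\{0\}\cup(D\cap{\rm supp}\,H)$ inside $D$, and to $\overline D$ inside a small metric neighborhood. Call the resulting functions $\chi_1$ and $\chi_2$. For large $a\notin\frac\pi2\Z$ put
$$G=a(1-\chi_1),\qquad H_0=a\chi_2|z|^2,\qquad H_r=H_0+r^2G(\cdot/r)\quad(0<r\le1).$$
Then $H\le H_1$, and the two summands of $H_r$ have disjoint supports.

By \eqref{e:value}, the critical values of $\Phi_{H_0}$ are nonnegative and those of $\Phi_G$ are nonpositive. Hence a positive critical value of $\Phi_{H_r}$ is one of $\Phi_{H_0}$, and a negative one is $r^2$ times a critical value of $\Phi_G$. Increasing $\tau$ and decreasing $\epsilon$ slightly, we may thus assume that $\tau$ and $-\epsilon r^2$ are regular values of $\Phi_{H_r}$ for every $r$. Call $r$ {\it good} if $H_r$ has an $(\epsilon r^2,\tau)$-filling. We must show that $1$ is good.

{\bf Step 2}. {\it Small $r$ are good.} Take $z_0\in\R^{n,k}\setminus\{0\}$ so small that $H_0(z_0+\cdot)$ vanishes near $\overline D$. Dominate this function by some $H'\in\sH(D)$ of the same form as $H_0$, so that $H'(\beta z)\le\beta^2H'(z)$ for $0\le\beta\le1$. Fix $\tau<\tau'<c(D)$. Lemma~\ref{l:fin}(i) gives linking maps $s$ with $\Phi_{H'}\circ s>\tau'$ and $\|s\|_{L^2}\le\rho$.

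For small $r$, the function $G(\cdot/r)$ is supported in $\{|z|\le|z_0|/2\}$. Then $r^2G((z_0+z)/r)\le Cr^2|z|^2$ with $C=4a/|z_0|^2$, and
$$\Phi_{H_r}(z_0+\beta s)\ge\beta^2(\tau'-Cr^2\rho^2)\ge\beta^2\tau,\qquad0\le\beta\le1,$$
when $r$ is small enough. This cone is a filling.

{\bf Step 3}. {\it Goodness is locally constant.} Fix $r_*$ and put $b=\epsilon r_*^2$. By the Palais--Smale condition there is $0<\delta<\tau$ such that all points within $\delta$ of $\tau$ or of $-b$ are regular values of $\Phi_{H_{r_*}}$. For $r$ in a neighborhood of $r_*$ we have
$$\sup|H_r-H_{r_*}|+\epsilon|r^2-r_*^2|\le\delta.$$
If one such $r$ is good, then $H_{r_*}$ has a $(b+\delta,\tau-\delta)$-filling. The flow of Lemma~\ref{l:flow} turns it into a $(b-\delta,\tau+\delta)$-filling; the boundary stays linking because the functional stays positive on it. So every $r$ in the neighborhood is good.

Since $(0,1]$ is connected, the lemma follows.
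\end{proof}

\subsection{End of the proofs}

For bounded sets $B_i$, every element of $\sH(B_1\times\cdots\times B_m)$ is dominated by a sum $\sum H_i(z_i)$ with $H_i\in\sH(B_i)$. One may take $H_i=\Lambda({\rm dist}(\cdot,B_i)-\delta)_+^2$ with $\delta$ small and $\Lambda$ large.

If $B_i$ is bounded and star-shaped with respect to $w\in\R^{n_i,k_i}$, its closure is of tangent Liouville type, with field $\frac12(z-w)$. An unbounded star-shaped set is exhausted by bounded ones. So Lemmas~\ref{l:sum}, \ref{l:liou} and \ref{l:bdry} give the inequality $\ge$ in \eqref{e:prod}, with $c(D_i)$ in place of $c(\partial D_i)$ in case (c). Taking $m=1$ and using monotonicity gives $c(\partial D_i)=c(D_i)$. Together with \eqref{e:upper}, this proves Theorem~\ref{t:prod}.

For \eqref{e:stab} we may assume that $B_1$ is bounded. Let $B_2$ be a ball centered at the origin with $c(B_2)>c(B_1)+b_{B_1}$. Apply Lemma~\ref{l:depth} to $B_1$, Lemma~\ref{l:liou} to $\overline{B_2}$, and then Lemma~\ref{l:sum}. This gives $c(B_1\times B_2)\ge c(B_1)$ and completes the proof of Theorem~\ref{t:all}.

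\section{Proof of Theorem~\ref{t:counter}}\label{s:counter}

Put $N=25$. The set $K$ will be a long thin neighborhood of part of the graph of $\nabla f$, for a function $f$ on $\R^N$. One sublevel set of $f$ retracts up to homotopy onto a sphere, and this makes $c(K)$ large. Yet each change in the topology of the sublevel sets is annihilated by the square of the Hopf map, and this makes $c(K\times D)$ small.

\subsection{The function $f$}

Let $\eta$ denote the Hopf map and its suspensions. Let $C\eta$ denote a mapping cone of $\eta$, in any dimension. We use two classical facts \cite{To}: $\eta^2$ is stably nonzero, and $\pi_{10}(S^6)=0$. We also need that, stably,
\begin{equation}\label{e:eta}
{\rm id}_{C\eta}\wedge\eta^2=0 .
\end{equation}
Indeed, ${\rm id}_{C\eta}\wedge\eta$ vanishes on the bottom cell, so it factors through the collapse onto the top cell. The product of this collapse with $\eta$ is zero, being a composite of consecutive maps in a cofiber sequence.

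Let $Y_0\subset\cdots\subset Y_4$ be the stages of the mapping telescope of
$$S^{10}\xrightarrow{\eta}S^9\xrightarrow{\eta}S^8\xrightarrow{\eta}S^7\xrightarrow{\eta}S^6.$$
Put $Z^j={\rm Cone}(Y_0)\cup Y_j$ for $0\le j\le4$. Using a new cone vertex, put $Z^{4+j}=Z^4\cup{\rm Cone}(Z^j)$ for $1\le j\le4$. With simplicial approximations and simplicial mapping cylinders, these are subcomplexes of a finite complex $Z=Z^8$ of dimension $12$. Fix a base vertex in $Z^0$. Then:
\begin{itemize}
\item $Z^0$ and $Z^8$ are contractible;
\item $Z^j/Z^{j-1}\simeq C\eta$ for $1\le j\le8$;
\item $Z^4$ is the mapping cone of a map $S^{10}\to S^6$ up to homotopy, so $Z^4\simeq S^6\vee S^{11}$.
\end{itemize}
Choose pointed maps $\iota:S^6\to Z^4$ and $\varrho:Z^4\to S^6$ with $\varrho\iota\simeq{\rm id}$.

Realize $S^6$ in the last seven coordinates of $\R^N$ as the sphere with center $\frac14e_N$ and radius $\frac14$, with base point $0$. Extend $\varrho$ to a map from $Z$ into the ball which it bounds. Since $N>2\dim Z$, general position gives a piecewise linear embedding of $Z$ within $\frac1{10}$ of $\varrho$. We choose it to send the base vertex to $0$ and all other points into $\{0<x_N<\frac34\}$. From now on $Z\subset\R^N$.

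The $(N-6)$-dimensional disc
$$\Delta=\{(w,0,x_N)\in\R^{N-7}\times\R^6\times\R\mid |w|\le1,\ \tfrac14\le x_N\le1\}$$
meets $S^6$ transversally in one point, and $\partial\Delta$ is at distance at least $\frac14$ from $S^6$. Hence $\partial\Delta\cap Z^4=\emptyset$, and $\iota$ has intersection number $\pm1$ with $\Delta$.

Fix an integer $L\ge20$. For a small $\epsilon_0>0$ define closed polyhedra
$$U_j=\begin{cases}\{x_N\le j\},&j\le0,\\ \{x\mid{\rm dist}_\infty(x,U_0\cup Z^{\lfloor j/L\rfloor})\le j\epsilon_0\},&0<j\le8L,\\ \{x_N\le j-8L\},&j>8L.\end{cases}$$
The $\ell^\infty$-distance to a polyhedron is piecewise linear. So for small $\epsilon_0$, each set in the middle row deformation retracts onto $U_0\cup Z^{\lfloor j/L\rfloor}$. We also have $U_j\subset{\rm Int}\,U_{j+1}$ for all $j$, and $\partial\Delta\cap U_{5L-1}=\emptyset$.

Put $\hat U=\R^N/U_0$ and $\hat U_j=U_j/U_0$, the latter being a point for $j\le0$. The inclusion $\hat U_{j-1}\subset\hat U_j$ is a homotopy equivalence unless $j\in\{L,2L,\dots,8L\}$. In those eight cases, $\hat U_j/\hat U_{j-1}\simeq C\eta$.

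Let $\lambda(x)=\min\{j\mid x\in U_j\}$. Every point has a neighborhood on which $\lambda$ takes at most two consecutive values. Outside a large ball, $\lambda$ is a step function of $x_N$ with steps of length at most one. A partition of unity therefore gives a smooth function $f$ and a number $\rho_0\ge1$ with
\begin{equation}\label{e:f}
|f-\lambda|\le2,\qquad \partial f/\partial x_N\ge1\ \hbox{ for }|x|\ge\rho_0,\qquad\nabla f\hbox{ bounded and Lipschitz}.
\end{equation}
The function $f$ has a critical point. Otherwise all its sublevel sets would be contractible, whereas the homotopy equivalence $U_{4L}\subset U_{4L+4}$ of noncontractible spaces factors through $\{f\le4L+2\}$.

Put $\delta=1/(8\rho_0)$. For a large number $R\geq\rho_0$, to be fixed below, let
$$K=\Big\{(q,p)\ \Big|\ \frac{|q|^2}{R^2}+\frac{|p-\nabla f(q)|^2}{\delta^2}\le1\Big\},\qquad D=\Big\{z\in\R^2\ \Big|\ \frac\pi2|z|^2\le L\Big\}.$$
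Then $K$ meets $\R^{N,0}$. It is the image of a round ball under a linear symplectic map followed by $(q,p)\mapsto(q,p+\nabla f(q))$. By \cite[Theorem 1.4]{JL}, $c^{1,0}(D)=L$. We shall prove
\begin{equation}\label{e:goal}
c^{N,0}(K)\ge L-5,\qquad c^{N+1,0}(K\times D)\le10 .
\end{equation}
The theorem then follows by taking $L$ large and scaling both sets by $(L-5)^{-1/2}$.

\subsection{A topological lemma}

Let $i$ be large and let $\alpha:S^{i+2}\to S^i$ represent $\eta^2$.

\begin{lemma}\label{l:compress}
There is a homotopy $g_u:\hat U\wedge S^{i+2}\to\hat U\wedge S^i$ with $g_0={\rm id}\wedge\alpha$ such that, for all $j$ and $u$,
$$g_u(\hat U_j\wedge S^{i+2})\subset\hat U_j\wedge S^i,\qquad g_1(\hat U_j\wedge S^{i+2})\subset\hat U_{j-L}\wedge S^i .$$
\end{lemma}

\begin{proof}
Suppose that $g_0$ has been deformed, preserving the filtration, to a map $g$ which satisfies the second inclusion for all indices less than $j$. Then $g$ induces
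$$\bar g:(\hat U_j/\hat U_{j-1})\wedge S^{i+2}\to(\hat U_j/\hat U_{j-L})\wedge S^i .$$
This map is null-homotopic. If $j\notin\{L,\dots,8L\}$, its source is contractible. Otherwise the projection $\hat U_j/\hat U_{j-L}\to\hat U_j/\hat U_{j-1}$ is a homotopy equivalence. It turns $\bar g$ into a map homotopic to ${\rm id}\wedge\alpha$ on $\hat U_j/\hat U_{j-1}\simeq C\eta$, and \eqref{e:eta} applies.

The spaces $\hat U_j\wedge S^i$ are $(i-1)$-connected, and the source of $g$ has dimension $N+i+2<2i-2$. By homotopy excision, in this range of dimensions $\hat U_{j-L}\wedge S^i$ is the homotopy fiber of
$$\hat U_j\wedge S^i\to(\hat U_j/\hat U_{j-L})\wedge S^i.$$
Hence $g|_{\hat U_j\wedge S^{i+2}}$ can be deformed inside $\hat U_j\wedge S^i$, relative to $\hat U_{j-1}\wedge S^{i+2}$, to a map into $\hat U_{j-L}\wedge S^i$. Extend this deformation over the higher stages one at a time, by the homotopy extension property. Each stage is moved only finitely often, so the deformations for $j=1,2,\dots$ can be concatenated.
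\end{proof}

For $z\in\R^N\setminus\{0\}$ let $v(z)$ be the class of $z/|z|$ in $S^{N-1}/\{z_N\le0\}\cong S^{N-1}$. Consider the open sets
$$\Omega^+=\bigcup_j{\rm Int}\,U_j\times(\R^N\setminus U_j)\quad\subset\quad\Omega^-=\bigcup_j{\rm Int}\,U_{j+L}\times(\R^N\setminus U_j).$$
A pair $(x,y)$ lies in $\Omega^+$ if $\lambda(y)-\lambda(x)\ge2$, and in $\Omega^-$ if $\lambda(y)-\lambda(x)\ge2-L$.

\begin{lemma}\label{l:extend}
There is a homotopy $\kappa_u:\Omega^+\times S^{i+2}\to S^{N-1}\wedge S^i$ with $\kappa_0(x,y,\theta)=v(x-y)\wedge\alpha(\theta)$ such that $\kappa_1$ extends continuously to $\Omega^-\times S^{i+2}$. All these maps send the base point $\theta$ to the base point.
\end{lemma}

\begin{proof}
Let $j\ge0$ and $y\notin U_j$. Then $y_N>0$, so $v(\cdot-y)$ sends $U_0$ to the base point. It thus defines a pointed map $v_y:\hat U_j\to S^{N-1}$, continuous in $y$. Put
$$\kappa_u(x,y,\theta)=(v_y\wedge{\rm id})\big(g_u(x\wedge\theta)\big),$$
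where the value is the base point whenever $g_u(x\wedge\theta)$ is. By Lemma~\ref{l:compress}, this is defined and continuous on each open piece of $\Omega^+$ with $j>0$, and constant on each piece with $j\le0$. For $u=1$ the same holds on the pieces of $\Omega^-$. The formula for $\kappa_0$ is also correct on the pieces with $j\le0$, because $x_N<y_N$ there.
\end{proof}

\subsection{The capacity of $K$ is large}

For $k=0$, the space $E_M$ consists of the pairs
$$q=\sum_{m=0}^Mq_m\cos m\pi t,\qquad p=\sum_{m=1}^Mp_m\sin m\pi t.$$
Here $\fa=\int p\cdot\dot q=-\frac\pi2\sum mq_m\cdot p_m$, and $P^+$ has coordinates $(q_m-p_m)/2$. If $u\in[0,1]$ and $q_m=up_m$ for all $m\ge1$, then $\fa\le0$. Using this homotopy we obtain:
\begin{equation}\label{e:deg}
\hbox{a sphere in $E_M\cap\{\fa>0\}$ is linking if and only if $(q_1,\dots,q_M)$ has degree $\pm1$.}
\end{equation}

Define a map $x$ on a closed $6$-disc $\Delta'$ as follows. On an inner disc it is $\iota$, with the boundary sent to $0$. On the remaining annulus it runs straight down from $0$ to $-Le_N$. Let $y$ be the inclusion of $\Delta$. Then
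$$\lambda(x)\le4L\hbox{ on }\Delta',\quad\lambda(x)=-L\hbox{ on }\partial\Delta',\quad\lambda(y)\ge1\hbox{ on }\Delta,\quad\lambda(y)\ge5L\hbox{ on }\partial\Delta .$$
So $f(y)-f(x)\ge L-4$ on the sphere $\partial(\Delta'\times\Delta)$. On this sphere $y-x$ has degree $\pm1$, the intersection number found above. Let $C$ bound $|x|$, $|y|$ and $|f(y)-f(x)|$ on $\Delta'\times\Delta$.

For a cosine polynomial $q$ of degree at most $M$ put
$$|q|_*=\max\Big\{\int_0^1\beta\cdot\dot q\,dt\ \Big|\ \beta\hbox{ a sine polynomial of degree}\le M,\ \sup|\beta|\le1\Big\}.$$
We have
\begin{equation}\label{e:star}
|q_m|\le|q|_*/m,\qquad |q(t)-q(0)|\le3|q|_* .
\end{equation}
For the first estimate, test with a unit vector times $\sin m\pi t$. For the second, test with a unit vector times the $M$-th partial sum of the sine series of $1_{[0,t]}$. That sum is bounded by $3$, because $|\sum_{m\le M}m^{-1}\sin m\theta|<2$.

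Fix $\rho$ with $\frac\delta2(\rho-2C-1)\ge L+C$, and take $R\ge2(C+3\rho)$. Let $\mathcal W$ be the set of cosine polynomials $w$ of degree at most $M$ with $w(0)=w(1)=0$ and $|w|_*\le\rho$. It is a ball of dimension $N(M-1)$. On $\Delta'\times\Delta\times\mathcal W$ put
$$q=\frac{x+y}2+\frac{x-y}2\cos\pi t+w,\qquad p=\Pi_M\nabla f(q)+\frac\delta2\beta(q).$$
Here $\Pi_M$ truncates the sine series at degree $M$. The term $\beta(q)$ is a sine polynomial of degree at most $M$, continuous in $q$, with $\sup|\beta|\le1$ and $\int\beta\cdot\dot q\ge|q|_*-1$. It is obtained from a partition of unity.

Since $\dot q$ is a sine polynomial of degree at most $M$,
$$\fa(q,p)\ge f(y)-f(x)+\frac\delta2(|q|_*-1).$$
On the boundary of $\Delta'\times\Delta\times\mathcal W$, either $f(y)-f(x)\ge L-4$ or $|q|_*\ge\rho-2C$. In both cases $\fa(q,p)\ge L-5$. The coefficients $(q_1,\dots,q_M)$ are related to $(y-x,w)$ by a linear isomorphism, so the boundary map is linking by \eqref{e:deg}.

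By \eqref{e:star} we have $|q(t)|\le R/2$, so the path $(q,\nabla f(q)+\frac\delta2\beta(q))$ lies in $K$. Also by \eqref{e:star}, all the $q$, for all $M$, lie in one compact subset of $L^2$. Hence $\Pi_M\nabla f(q)-\nabla f(q)\to0$ in $L^2$ uniformly. For every $H\in\sH(K)$ it follows that $\int H(q,p)\to0$ uniformly. Lemma~\ref{l:fin}(ii) gives $c(H)\ge L-5$, which proves the first inequality in \eqref{e:goal}.

\subsection{The capacity of $K\times D$ is small}

{\bf Step 1}. {\it Estimates on segments.} Put
$$H_1(q,p)=\Lambda\big(|p-\nabla f(q)|-2\delta\big)_+^2+\Lambda\big(|q|-2R\big)_+^2,\qquad H_2(z)=\Big(\frac\pi2|z|^2-L-1\Big)_+ .$$
Then $H_1+H_2\in\sH(K\times D)$. Suppose that $q=q_0+q_1\cos\pi t$, with endpoints $x=q(0)$ and $y=q(1)$. For any $p$,
$$\int p\cdot\dot q\le f(y)-f(x)+2\delta|x-y|+\Lambda\int\big(|p-\nabla f(q)|-2\delta\big)_+^2+\frac1{4\Lambda}\int|\dot q|^2,$$
$$\int|\dot q|^2\le\pi^2\int|q|^2\le8\pi^2R^2+2\pi^2\int(|q|-2R)_+^2 .$$
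So we can fix $\Lambda$ so large that
\begin{equation}\label{e:H1}
\Phi_{H_1}(q,p)\le F(x,y)+1,\qquad\hbox{where }F(x,y)=f(y)-f(x)+2\delta|x-y| .
\end{equation}
Next let $z=(q',p')$ be a path in $\R^2$ with $q'=q_0'+\mu\cos\pi t$. Then $\fa(z)=-\frac\pi2\mu p_1'\le\frac\pi2\int|z|^2$. Hence
\begin{equation}\label{e:H2}
\Phi_{H_2}(z)\le L+1,\qquad\hbox{and}\qquad\Phi_{H_2}(z)\le0\ \hbox{ if }\mu=0 .
\end{equation}

{\bf Step 2}. {\it Removing the term $2\delta|x-y|$.} Given $(x,y)$, put
$$h(z)=2\delta\min\{|x-y|,\,2(|z|-2\rho_0)_+\},\qquad \tilde x=x-h(x)e_N,\qquad\tilde y=y+h(y)e_N .$$
A point which moves stays in $\{|z|\ge\rho_0\}$, where $\partial f/\partial x_N\ge1$. One of $|x|$, $|y|$ is at least $|x-y|/2$, so $h(x)+h(y)\ge2\delta(|x-y|-4\rho_0)=2\delta|x-y|-1$. With \eqref{e:f} this gives
\begin{equation}\label{e:move}
\lambda(\tilde y)-\lambda(\tilde x)\ge F(x,y)-5,\qquad |(\tilde x-\tilde y)-(x-y)|\le\tfrac12|x-y| .
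\end{equation}

{\bf Step 3}. {\it A map of degree $\pm1$.} Suppose that $c(K\times D)>10$. By Lemma~\ref{l:fin}(i), for some large $M$ there is a linking map
$$s=(q,p;q',p'):S^{d-1}\to E_M,\qquad d=(N+1)M,$$
with $\Phi_{H_1+H_2}\circ s>10$. On $S^{d-1}$ consider the functions
$$w=(q_m,q_m')_{m\ge2}\in\R^{d-N-1},\qquad\mu=q_1',\qquad x=q(0),\qquad y=q(1).$$
By \eqref{e:deg}, the map $(w,\mu,x-y):S^{d-1}\to\R^d\setminus\{0\}$ has degree $\pm1$. By \eqref{e:move}, so does $(w,\mu,\tilde x-\tilde y)$.

By \eqref{e:H1} and \eqref{e:H2}, we have $F>8-L$ where $w=0$, and $F>9$ where $w=0$ and $\mu=0$. By \eqref{e:move} and compactness, there is $\nu>0$ such that
\begin{equation}\label{e:nu}
(\tilde x,\tilde y)\in\Omega^-\ \hbox{ if }|w|\le\nu,\qquad(\tilde x,\tilde y)\in\Omega^+\ \hbox{ if }|w|\le\nu\hbox{ and }|\mu|\le\nu .
\end{equation}
Regard $S^{d-N-1}$ and $S^1$ as Euclidean spaces with the complement of the open unit ball collapsed to a point. Define
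$$\Xi=\frac w\nu\wedge\frac\mu\nu\wedge v(\tilde x-\tilde y):\ S^{d-1}\to S^{d-N-1}\wedge S^1\wedge S^{N-1}=S^{d-1}.$$
The map $(w,\mu,\tilde x-\tilde y)$ avoids the compact convex set $Q=\{|w|\le\nu,\ |\mu|\le\nu\}\times\{0\}$. The map $\Xi$ is its composite with a collapse $\R^d\setminus Q\to S^{d-1}$ of degree $\pm1$. So $\Xi$ has degree $\pm1$.

{\bf Step 4}. {\it The contradiction.} Let $S^{d-1}_+$ be the sphere with a disjoint base point, and consider
$$\Xi\wedge\alpha:S^{d-1}_+\wedge S^{i+2}\to S^{d-1}\wedge S^i .$$
Its source is homotopy equivalent to $S^{d+i+1}\vee S^{i+2}$. On the first summand the map represents $\eta^2$, so it is not null-homotopic.

On the other hand, by Lemma~\ref{l:extend} and the second part of \eqref{e:nu}, it is homotopic to the case $u=0$ of
$$\frac w\nu\wedge\Big(\frac\mu\nu+u\Big)\wedge\kappa_1(\tilde x,\tilde y,\theta).$$
By the first part of \eqref{e:nu}, $\kappa_1$ is defined wherever $|w|\le\nu$, whatever the value of $\mu$. So this formula is a continuous homotopy for all $u\ge0$. It is the constant map when $u$ is large, because $\mu$ is bounded. This contradiction proves \eqref{e:goal} and Theorem~\ref{t:counter}.

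\section{Proof of Theorem~\ref{t:rep}}\label{s:rep}

{\bf Step 1}. {\it Prove {\rm(i)}.} Change $H$ outside a neighborhood of $B$ so that it remains positive there and equals $|z|^2$ at infinity. The function $\psi(\Lambda)=c(\Lambda H)$ is nonincreasing. Since $(\Lambda H-\epsilon)_+\in\sH(B)$ for all $\epsilon>0$, we have $\psi\ge c(B)$. Since $\Lambda H$ eventually dominates any member of $\sH(B)$, we have $\psi(\Lambda)\to c(B)$.

Thus $\psi'$ is integrable near infinity. Given $\epsilon>0$, there are therefore arbitrarily large $\Lambda$ at which $\psi$ is differentiable and $|\psi'(\Lambda)|<\mu:=\epsilon/\Lambda$. Fix one, and put $\Phi=\Phi_{\Lambda H}$ and $\tau=\psi(\Lambda)>0$.

For small $h>0$ there is an admissible $\sigma$ with
$$\Phi\circ\sigma\ge\Phi_{(\Lambda+h)H}\circ\sigma>\tau-\mu h>0 .$$
The gradient flow of $\Phi$ has the form $e^ux^++x^0+e^{-u}x^-$ plus a compact map (\cite[Lemma 2.6]{JL}, \cite[\S3.3]{HZ}), and it keeps $\Phi$ positive. So $\sigma$ remains admissible after flowing for time $\sqrt h$. By \eqref{e:minimax}, some flow line starting at a point $x\in\sigma(S^+)$ stays below the level $\tau+\mu h$ during this time. Then
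$$h\int H(x)=\Phi(x)-\Phi_{(\Lambda+h)H}(x)<2\mu h .$$
Along this flow line $\int\|\nabla\Phi\|^2du<2\mu h$. So its length tends to zero with $h$, and it contains a point $y_h$ with $\|\nabla\Phi(y_h)\|^2\le2\mu\sqrt h$.

As $h\to0$ we have $\Phi(y_h)\to\tau$ and $\limsup\int H(y_h)\le2\mu$. In particular $y_h$ is bounded in $L^2$. Since $y_h^+-y_h^-=\Lambda\jmath^*\nabla H(y_h)+o(1)$, a subsequence converges in $E$ to a critical point $y$. The function $H$ is constant along $y$, and
$$\Lambda H(y)\le2\epsilon,\qquad A(y)=\psi(\Lambda)+\Lambda H(y)>0 .$$
Rescale time, and let $\epsilon\to0$ and $\Lambda\to\infty$. This gives the required solutions.

{\bf Step 2}. {\it Prove {\rm(ii)}.} We have $c(U)>0$, since $U$ contains a ball centered on $\R^{n,k}$. Let $\varrho$ be a $C^2$ defining function of $U$, and apply (i) to $H=(\varrho_+)^3$. After reparametrization we obtain solutions $x_j:[0,T_j]\to\R^{2n}$ of $\dot x=J\nabla\varrho(x)$ which approach $\partial U$ and satisfy $x_j(0)\sim x_j(T_j)$ and $A(x_j)\to c(U)$.

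Write the Liouville field as $X=\frac12z+J\nabla G$. The identity \eqref{e:liou} does not use tangency, and it gives
$$\int_0^{T_j}\langle\nabla\varrho,X\rangle(x_j)\,dt=A(x_j)+G(x_j(0))-G(x_j(T_j)).$$
The right side is bounded. The integrand is bounded away from zero near $\partial U$, so the $T_j$ are bounded. A subsequence therefore converges to a solution $x:[0,T]\to\partial U$ with $x(0)\sim x(T)$ and $A(x)=c(U)$. Since $A(x)>0$, it is nonconstant, and hence a leafwise chord.

\begin{thebibliography}{99}
\bibitem{CHLS} K. Cieliebak, H. Hofer, J. Latschev and F. Schlenk, Quantitative symplectic geometry, in {\it Dynamics, ergodic theory, and geometry}, MSRI Publ. 54 (2007), 1--44.
\bibitem{De} A. Deutsch, Torsion phenomena in symplectic capacities via Clarke duality, arXiv:2611.20238.
\bibitem{EH89} I. Ekeland and H. Hofer, Symplectic topology and Hamiltonian dynamics, {\it Math. Z.} 200 (1989), 355--378.
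\bibitem{EH90} I. Ekeland and H. Hofer, Symplectic topology and Hamiltonian dynamics II, {\it Math. Z.} 203 (1990), 553--567.
\bibitem{HO} P. Haim-Kislev and Y. Ostrover, Remarks on symplectic capacities of $p$-products, arXiv:2111.09177.
\bibitem{Ho} H. Hofer, On the topological properties of symplectic maps, {\it Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 25--38.
\bibitem{HZ} H. Hofer and E. Zehnder, {\it Symplectic invariants and Hamiltonian dynamics}, Birkh\"auser, 1994.
\bibitem{JL} R. Jin and G. Lu, Coisotropic Ekeland--Hofer capacities, arXiv:1910.14474 (numbering as in the version of August 2022).
\bibitem{LZ} W. Li and B. Zhang, Capacities from the Chiu--Tamarkin complex II: Product formula and toric domains, arXiv:2611.21220.
\bibitem{LR} S. Lisi and A. Rieser, Coisotropic Hofer--Zehnder capacities and non-squeezing for relative embeddings, arXiv:1312.7334.
\bibitem{Ma} S. Matijevi\'c, Contact dynamics on Lipschitz hypersurfaces, arXiv:2612.12231.
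\bibitem{Si} J.-C. Sikorav, {\it Syst\`emes hamiltoniens et topologie symplectique}, Dipartimento di Matematica dell'Universit\`a di Pisa, 1990.
\bibitem{St} M. Struwe, Existence of periodic solutions of Hamiltonian systems on almost every energy surface, {\it Bol. Soc. Brasil. Mat.} 20 (1990), 49--58.
\bibitem{TT} H. L. Tanaka and L. Traynor, A stable homotopy invariant for Legendrians with generating families, arXiv:2408.01587.
\bibitem{To} H. Toda, {\it Composition methods in homotopy groups of spheres}, Ann. of Math. Studies 49, Princeton, 1962.
\end{thebibliography}

\end{document}
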